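\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\on{\operatorname}
\newcommand\Diff{\on{Diff}}
\newcommand\Emb{\on{Emb}}
\newcommand\Gr{\on{Gr}}
\newcommand\Per{\on{Per}}
\newcommand\ind{\on{ind}}
\newcommand\ham{\mathrm{ham}}
\newcommand\iso{\mathrm{iso}}
\newcommand\form{\mathrm{form}}
\newcommand\tp{\mathrm{top}}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\Ga{\Gamma}
\newcommand\Si{\Sigma}
\newcommand\ep{\varepsilon}
\newcommand\dd{\mathbf d}
\newcommand\ii{\mathbf i}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\TT{\mathbb T}
\newcommand\CP{\mathbb{CP}}
\renewcommand\O{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
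\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Periods and prequantization of isotropic coadjoint orbits\\ of the Hamiltonian group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the prequantizability of the coadjoint orbit of a weighted isotropic submanifold $N$ of a symplectic manifold, with no assumption on the cohomology of $N$. The periods of the orbit form the group $a\Ga_N$, where $a$ is the total volume and $\Ga_N$ does not depend on the weight. We describe $\Ga_N$ in topological terms whenever $N$ is not Lagrangian, and we show that this description fails for Lagrangian submanifolds. We then find the optimal form of the prequantization theorem of Gay-Balmaz and Vizman. All orbits of a given diffeomorphism type $M$ and volume $a$, in all prequantizable manifolds, are prequantizable exactly when $a$ is a multiple of an integer $\ind(M)$, which divides the Euler characteristic. Finally, we show that the orbits of weighted presymplectic submanifolds need not be manifolds.
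\end{abstract}

\section{Introduction and preliminaries}\label{s1}

The subject of this paper is the prequantization of those coadjoint orbits of the Hamiltonian group of a symplectic manifold $(S,\om)$ that consist of weighted isotropic submanifolds $(N,\nu)$. We compute the periods of the orbit symplectic form by means of families of submanifolds over closed surfaces.

These orbits were introduced by Weinstein \cite{W90} in the Lagrangian case and constructed in general by Lee \cite{L}; see also \cite{HV} and the recent account \cite{KMV}. Gay-Balmaz and Vizman \cite{GBV} obtained them by reduction in the ideal fluid dual pair, for submanifolds diffeomorphic to a manifold $M$ with $H^1(M)=0$. They proved that the orbits are then prequantizable if $\om$ is prequantizable and the total volume $a$ is an integer \cite[Proposition 5.5]{GBV}. They also treated exact isotropic submanifolds of exact symplectic manifolds. Their bundle extends the Berry bundle of \cite{W90}. For loops in the plane, the corresponding condition is that of Onsager and Feynman \cite{CV}.

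These constructions rest on parallel sections over $N$ of a circle bundle with curvature $a\om$. Such sections can exist only if
\begin{equation}\label{BS}
a\,\om\big(H_2(S,N;\ZZ)\big)\subset\ZZ .
\end{equation}
We will see that \eqref{BS} is necessary for some orbits and far from necessary for others. A second question left open in \cite[Section 4]{GBV} is whether reduction at nonzero momentum always yields a manifold, as it does for symplectic submanifolds \cite{HV04}.

\paragraph{Contribution of the paper.}
\begin{itemize}
\item The period group of the orbit of $(N,\nu)$ is $a\Ga_N$, for a subgroup $\Ga_N\subset\om(H_2(S,N;\ZZ))$ that depends only on $N\subset S$. The orbit is prequantizable if and only if $a\Ga_N\subset\ZZ$ (Theorem \ref{main}).
\item For every $N$ with $\dim N<\frac12\dim S$, the group $\Ga_N$ is given by a formula that involves only differential topology (Theorem \ref{flex}). This range is optimal: the formula fails for a Lagrangian torus in every dimension $\dim S\ge4$ (Theorem \ref{rigid}).
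\item We determine all pairs $(M,a)$ for which the conclusion of the prequantization theorem of \cite{GBV} holds. They are those with $a\in\ind(M)\ZZ$ (Theorem \ref{optimal}). In particular $a\in\chi(M)\ZZ$ suffices, whatever the first cohomology of $M$ and the action integrals of $N$.
\item Orbits of monotone Lagrangian submanifolds are prequantizable for every real $a$. The orbit of a generic product torus in $\CC^m$, $m\ge3$, is prequantizable for no $a$ (Corollary \ref{tori}).
\item Arbitrarily close to any weighted isotropic submanifold of dimension at least two, there is a weighted submanifold whose coadjoint orbit is not a manifold (Theorem \ref{wild}).
\end{itemize}

\paragraph{Plan of the paper.}
The rest of this section fixes the notation and recalls the description of the orbits. Section \ref{s2} contains the period formula, and Section \ref{s3} its topological form for subcritical submanifolds. The optimal condition on $(M,a)$ is derived in Section \ref{s4}. Lagrangian submanifolds are treated in Section \ref{s5}, and nonzero momentum in Section \ref{s6}. The appendix recalls the integrality criterion on Fr\'echet manifolds.

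\paragraph{Weighted submanifolds.}
Throughout, $(S,\om)$ is a connected symplectic manifold of dimension $2m$, and $\Diff_{\ham}(S)$ is its group of compactly supported Hamiltonian diffeomorphisms, with $\ii_{X_h}\om=\dd h$. The manifold $M$ is closed and connected, of dimension $k\ge1$. A \emph{weight} is a nowhere vanishing smooth density. We fix a weight $\mu$ on $M$, of total volume $a\in\RR\setminus\{0\}$. The Fr\'echet manifold $\Gr^{M,\mu}(S)$ consists of the pairs $(N,\nu)=(f(M),f_*\mu)$ with $f\in\Emb(M,S)$. As in \cite{HV} we use densities, so that $(N,\nu)$ is determined by the functional $h\mapsto\int_Nh\nu$. The volume forms used in \cite{GBV} lead to coverings of our spaces, of degree at most two.

\paragraph{Families.}
A \emph{family} over a manifold $B$ is a smooth bundle $\pi:E\to B$, with fibers $E_b$ diffeomorphic to $M$, together with a smooth map $e:E\to S$ that embeds each fiber. It is \emph{isotropic} if $e^*\om$ vanishes on the fibers. In that case, for $\xi\in T_bB$ with a lift $\tilde\xi$ along $E_b$, the 1-form
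\[
\alpha_\xi:=(\ii_{\tilde\xi}\,e^*\om)|_{E_b}
\]
is closed and independent of the lift. The family is \emph{isodrastic} if all the forms $\alpha_\xi$ are exact.

\paragraph{Isotropic coadjoint orbits.}
Let $(N,\nu)\in\Gr^{M,\mu}(S)$ be isotropic, and let $\O$ be its orbit under $\Diff_{\ham}(S)$. We use the following facts from \cite{W90,L}; see also \cite[Proposition 3.5 and Theorem 3.7]{HV}.
\begin{itemize}
\item[(O1)] $\O$ is a Fr\'echet manifold, a leaf of the isodrastic foliation. For connected $B$, the smooth maps $c:B\to\O$ are the isodrastic families with smooth fiberwise weights $\nu_b$ of volume $a$ that have one member in $\O$. An isodrastic family over $[0,1]$ is generated by a Hamiltonian isotopy.
\item[(O2)] The functional $h\mapsto\int_Nh\nu$ identifies $\O$ with a coadjoint orbit. Its symplectic form is $\Om(X_g,X_h)=\int_N\om(X_g,X_h)\nu$. Thus, if $c(b)=(f_b(M),(f_b)_*\mu)$ for smoothly varying embeddings $f_b$, then
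\[
c^*\Om(\xi,\xi')=\int_M\om(\partial_\xi f,\partial_{\xi'}f)\,\mu .
\]
\end{itemize}
A closed 2-form is \emph{prequantizable} if it is the curvature of a principal $\RR/\ZZ$-bundle. This happens exactly when its group of periods, denoted by $\Per$, is contained in $\ZZ$ (Proposition \ref{weil}). We freely replace continuous maps from compact manifolds into Fr\'echet manifolds, and continuous sections of bundles with such fibers, by homotopic smooth ones \cite{Wo}.

\section{The period group of a coadjoint orbit}\label{s2}

In this section we express the periods of $\Om$ as symplectic areas of surfaces in $S$ with boundary on $N$.

\paragraph{The orbit form along a family.}
The next lemma uses Hamiltonians of mean zero, as in Weinstein's construction of the Berry phase \cite{W90}. It is an isotropic analogue of the coupling construction \cite{GLS}.

\begin{lemma}\label{key}
Let $e:E\to S$ be the family defined by a smooth map $c:B\to\O$. There is a 1-form $\theta$ on $E$, vanishing on the fibers, such that
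\begin{equation}\label{coupling}
e^*\om+\dd\theta=\frac1a\,\pi^*c^*\Om .
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in T_bB$, let $h_\xi\in C^\infty(E_b)$ be the unique function with $\dd h_\xi=\alpha_\xi$ and $\int h_\xi\nu_b=0$. It is linear and smooth in $\xi$. Hence $\theta(\tilde\xi)=h_\xi$ defines a 1-form on $E$ that vanishes on vertical vectors.

If $v$ is a vertical vector field and $\tilde\xi$ a projectable one, then $[\tilde\xi,v]$ is vertical, so
\[
\dd\theta(\tilde\xi,v)=-v(h_\xi)=-e^*\om(\tilde\xi,v).
\]
Both $\dd\theta$ and $e^*\om$ vanish on pairs of vertical vectors. The closed form $e^*\om+\dd\theta$ is therefore annihilated by vertical vectors. As the fibers are connected, it equals $\pi^*w$ for a 2-form $w$ on $B$.

By Moser's theorem with parameters, we may write locally $E=B\times M$, with $\nu_b=\mu$ and $e(b,\cdot)=f_b$. For coordinate vector fields $\partial_1,\partial_2$ on $B$ we get
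\[
w(\partial_1,\partial_2)=\om(\partial_1f,\partial_2f)+\partial_1h_{\partial_2}-\partial_2h_{\partial_1}.
\]
We integrate over $M$ against $\mu$. The last two terms contribute nothing, because $\int_Mh_{\partial_i}\mu=0$ for all $b$. By (O2) we obtain $aw=c^*\Om$.
\end{proof}

\paragraph{Periods of families.}
From now on $\Si$ denotes a closed connected oriented surface with base point $b_0$, and $\pi:E\to\Si$ a smooth bundle with fiber $M$. Suppose that $E_{b_0}$ is identified with $N$. Let $u_E\in H^2(E,N;\RR)$ be the pullback of the class in $H^2(\Si,b_0;\RR)$ of integral one.

The bundle has a section over the complement of a disk around $b_0$, since this complement retracts to a graph and $M$ is connected. Such a section defines a class
\begin{equation}\label{sec}
s_E\in H_2(E,N;\ZZ),\qquad \pi_*s_E=[\Si].
\end{equation}
In particular $u_E\ne0$. Since $N$ is isotropic, $\om$ defines a relative class $[\om]\in H^2(S,N;\RR)$.

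\begin{definition}\label{defper}
A continuous map $e:E\to S$ \emph{extends} $N$ if it is the inclusion on $E_{b_0}=N$. It then \emph{has period} $t\in\RR$ if
\[
e^*[\om]=t\,u_E\quad\text{in }H^2(E,N;\RR).
\]
We write $\Ga_N^{\tp}$ for the set of periods of such maps, for all $\Si$ and $E$. We write $\Ga_N$ for the set of periods of isodrastic families that extend $N$.
\end{definition}

The period, when it exists, equals the area $\om(e_*s_E)$. Hence
\begin{equation}\label{chain}
\Ga_N\subset\Ga_N^{\tp}\subset\om\big(H_2(S,N;\ZZ)\big).
\end{equation}

\begin{theorem}\label{main}
Let $(N,\nu)$ be a weighted isotropic submanifold of total volume $a$ in any symplectic manifold. Every isodrastic family over a surface that extends $N$ has a period, $\Ga_N$ is a group, and
\[
\Per(\Om)=a\,\Ga_N .
\]
The coadjoint orbit of $(N,\nu)$ is prequantizable if and only if $a\,\Ga_N\subset\ZZ$.
\end{theorem}

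\begin{proof}
An isodrastic family over $\Si$ that extends $N$ carries fiberwise weights of volume $a$ with $\nu_{b_0}=\nu$, by a partition of unity. So it comes from a smooth map $c:(\Si,b_0)\to(\O,(N,\nu))$, and conversely every such map gives such a family. The form $\theta$ in \eqref{coupling} vanishes on $N$, so the family has period $\frac1a\int_\Si c^*\Om$. Every class in $H_2(\O;\ZZ)$ is represented by such a map $c$, which proves $\Per(\Om)=a\Ga_N$. The last assertion follows from Proposition \ref{weil}.
\end{proof}

By \eqref{chain}, this recovers the sufficiency of \eqref{BS}. It also shows that some volume is prequantizable if and only if $\Ga_N$ is discrete.

\section{Subcritical submanifolds}\label{s3}

The definition of $\Ga_N$ still refers to isodrastic families. We now remove this reference when $k<m$. Gromov's $h$-principle provides isotropic families, and a separate construction corrects their action integrals.

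\paragraph{Formal families.}
A \emph{formal isotropic embedding} is a pair $(f,F_\tau)$. Here $f:M\to S$ is an embedding with $f^*[\om]=0$ in $H^2(M;\RR)$, and $F_\tau:TM\to f^*TS$, $\tau\in[0,1]$, is a homotopy of injective bundle maps from $F_0=Tf$ to a map with isotropic image. An isotropic embedding is a formal one, with constant homotopy.

\begin{theorem}[{Gromov \cite{Gr}, \cite[Theorem 12.4.1]{EM}}]\label{hp}
If $k<m$, the inclusion of the space of isotropic embeddings $M\to S$ in the space of formal isotropic embeddings is a weak homotopy equivalence.
\end{theorem}

A \emph{formal family} on $E\to\Si$ is a formal isotropic embedding of each fiber $E_b$, depending continuously on $b$. It extends $N$ if its value at $b_0$ is the inclusion of $N$ with the constant homotopy. Let $\Ga_N^{\form}$ be the set of periods of formal families that extend $N$. Then $\Ga_N\subset\Ga_N^{\form}\subset\Ga_N^{\tp}$. We say that we are in the \emph{stable range} if
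\[
2m\ge\max(3k+1,\,2k+3).
\]

\begin{lemma}\label{soft}
\emph{(a)} If $k<m$, every formal family is homotopic to an isotropic family.

\emph{(b)} In the stable range, every continuous map $e:E\to S$ such that $e^*[\om]$ vanishes on the fibers is homotopic to an isotropic family.

In both cases, if the given data extend $N$, the homotopy can be chosen constant on $N$.
\end{lemma}

\begin{proof}
(a) The inclusion in Theorem \ref{hp} is $\Diff(M)$-equivariant. It therefore induces a fiberwise weak equivalence between the two bundles over $\Si$ associated with $E$. A section of the larger bundle deforms into the smaller one, relative to $b_0$ if it already lies there over $b_0$. We then smooth the section.

(b) After smoothing $e$ and a small perturbation, $e$ embeds every fiber. Indeed, the double points in the fibers have expected dimension $2+2k-2m<0$, and the fiberwise singular points have expected dimension $2k+1-2m<0$.

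It remains to choose the homotopies $F_\tau$. These are sections of a fibration over $E$ whose fiber is the homotopy fiber of
\[
U(m)/U(m-k)\longrightarrow O(2m)/O(2m-k).
\]
The two Stiefel manifolds are $(2m-2k)$-connected and $(2m-k-1)$-connected, respectively. The homotopy fiber is thus $\min(2m-2k,\,2m-k-2)$-connected, hence $(k+1)$-connected in the stable range. Since $\dim E=k+2$, a section exists. All these steps can be carried out relative to $N$, and (a) applies.
\end{proof}

\paragraph{Correcting the action integrals.}
The next proof adapts the twisting construction of Nash \cite{Na} to the symplectic normal bundle.

\begin{lemma}\label{twist}
Let $k<m$, and let $e:E\to S$ be an isotropic family over $\Si$. Suppose that
\[
e^*\om+\dd\eta=\pi^*w,\qquad \eta\in\Om^1(E),\quad w\in\Om^2(\Si).
\]
Then there is an isodrastic family $e_1:E\to S$ of period $\int_\Si w$, relative to its fiber $e_1(E_{b_0})$. If $\eta$ vanishes near $E_{b_0}$, one can take $e_1=e$ on $E_{b_0}$.
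\end{lemma}

\begin{proof}
\emph{Normal form.} Let $T^v\subset TE$ be the vertical bundle, and let $V=(T^v)^\om/T^v$ be the symplectic normal bundle of the fibers. It has positive rank because $k<m$. Choose a Hermitian structure on $V$ with $\om_V(\zeta,i\zeta)=|\zeta|^2$, and a unitary connection $\nabla$. The total space of $T^*E_b\oplus V|_{E_b}$ carries a 1-form $\Lambda_b$ whose pullback by any section $(\beta,s)$ is
\[
\beta+\tfrac12\om_V(s,\nabla s).
\]
By the isotropic neighborhood theorem with parameters, $e$ extends to a smooth map $\Psi$ from a neighborhood of the zero section of $(T^v)^*\oplus V$ to $S$. Over each $b$, this map is an open embedding with $\Psi^*\om=\dd\Lambda_b$.

\emph{Twisting.} We claim that for every $\ep>0$ there are $s\in\Ga(V)$, $\beta\in\Om^1(E)$ and $g\in C^\infty(E)$ with
\begin{equation}\label{approx}
|s|<\ep,\qquad|\beta|<\ep,\qquad \beta+\tfrac12\om_V(s,\nabla s)=\eta+\dd g .
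\end{equation}
The form $\eta$ is a finite sum of terms $h\,\dd x$, with $h$ compactly supported in a coordinate ball. Take a cutoff function $\rho$ equal to $1$ on the support of $h$, and put $\phi_\pm=(h\pm\rho)/\sqrt2$. Then $h\,\dd x=\frac12\phi_+^2\dd x+\frac12\phi_-^2\dd(-x)$. Therefore
\[
\eta=\sum_{j=1}^r\tfrac12\phi_j^2\,\dd\psi_j ,
\]
where $\phi_j$ is supported in a ball on which $\psi_j$ is defined and $V$ has a unit section $\zeta_j$. For large constants $L_j$, set
\[
s_j=L_j^{-1/2}\phi_j\exp(iL_j\psi_j)\,\zeta_j,\qquad s_{<j}=\sum_{l<j}s_l,\qquad s=\sum_js_j .
\]
With errors measured in the $C^0$ norm,
\[
\tfrac12\om_V(s_j,\nabla s_j)=\tfrac12\phi_j^2\,\dd\psi_j+O(L_j^{-1}).
\]
By the Leibniz rule, the cross terms are
\[
\tfrac12\om_V(s_{<j},\nabla s_j)+\tfrac12\om_V(s_j,\nabla s_{<j})
=\tfrac12\dd\big(\om_V(s_{<j},s_j)\big)+\om_V(s_j,\nabla s_{<j}).
\]
Once $L_1,\dots,L_{j-1}$ are fixed, the last term is $O(L_j^{-1/2})$. We choose the $L_j$ successively large enough and let $-\beta$ be the sum of all the error terms. This gives \eqref{approx}. If $\eta$ vanishes near $E_{b_0}$, we take all the $\phi_j$ supported away from $E_{b_0}$, and then $s$ and $\beta$ vanish there.

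\emph{The new family.} For small $\ep$ define $e_\tau=\Psi\circ(\tau\beta|_{T^v},\tau s)$, $\tau\in[0,1]$. Each $e_\tau$ embeds the fibers, whose images are graphs in the normal form. We have
\[
e_1^*\om=e^*\om+\dd\kappa,\qquad \kappa=\int_0^1\om(\dot e_\tau,Te_\tau\,\cdot)\,d\tau .
\]
The form $\Lambda_b$ vanishes in the radial direction. By Cartan's formula, the restriction of $\kappa$ to $E_b$ is therefore the pullback of $\Lambda_b$ by $(\beta,s)$. By \eqref{approx}, $\theta:=\kappa-\eta-\dd g$ vanishes on the fibers, and
\[
e_1^*\om=\pi^*w+\dd\theta .
\]
So $e_1$ is isotropic. It is isodrastic because $\alpha_\xi=-\dd(\theta(\tilde\xi))$, and its period is $\int_\Si w$.
\end{proof}

\paragraph{The topological formula.}

\begin{theorem}\label{flex}
If $k<m$, then $\Ga_N=\Ga_N^{\form}$ for every isotropic submanifold $N$. In the stable range $\Ga_N=\Ga_N^{\tp}$, so $\Ga_N$ depends only on $N$, the homotopy type of $(S,N)$, and the class $[\om]\in H^2(S,N;\RR)$.
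\end{theorem}

\begin{proof}
Let $t\in\Ga_N^{\form}$, or $t\in\Ga_N^{\tp}$ in the stable range. By Lemma \ref{soft}, $t$ is the period of an isotropic family $e$ that extends $N$. Choose $w\in\Om^2(\Si)$ with $\int_\Si w=t$. The equality $e^*[\om]=tu_E$ in relative de Rham cohomology gives a 1-form $\eta$ with $\eta|_N=0$ and $e^*\om+\dd\eta=\pi^*w$.

Pull back $E$, $e$, $\eta$ and $w$ by a smooth map $\Si\to\Si$ of degree one that collapses a disk around $b_0$ to $b_0$. Then $\eta$ vanishes near $N$, while $\int_\Si w$ is unchanged. Lemma \ref{twist} shows that $t\in\Ga_N$.
\end{proof}

For a smooth loop $\psi_\tau$ in $\Diff(M)$ based at the identity, we call the class of $\tau\mapsto\psi_\tau(x)$ in $H_1(M;\ZZ)$ an \emph{orbit class}. The loop defines a bundle $E\to S^2$ by clutching. By excision,
\begin{equation}\label{clutch}
H_2(E,E_{b_0};\ZZ)=\ZZ s_E,\qquad H^2(E,E_{b_0};\RR)=\RR u_E,\qquad \partial s_E=\pm\,\text{(the orbit class)}.
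\end{equation}

\begin{corollary}\label{null}
In the stable range, suppose that $N$ is null-homotopic in $S$ and that $H_1(M;\ZZ)$ is generated by orbit classes. This holds, for instance, if $M$ is a torus or $H_1(M;\ZZ)=0$. Then $\Ga_N=\om(H_2(S,N;\ZZ))$, so \eqref{BS} is necessary and sufficient.
\end{corollary}

\begin{proof}
Let $j:\Si\to S$ be a closed surface. On $E=\Si\times N$, the map $j\circ\pi$ is homotopic to a map that extends $N$. Its period is $\int_\Si j^*\om$, because $H^2(E,N)\to H^2(E)$ is injective.

On a clutching bundle, the null-homotopic inclusion of the fiber extends to a map $e:E\to S$. By \eqref{clutch}, $e$ has a period, which is the area of a relative class bounded by the given orbit class.

These two kinds of classes generate $H_2(S,N;\ZZ)$. We conclude by Theorem \ref{flex} and \eqref{chain}.
\end{proof}

\section{The optimal condition on the volume}\label{s4}

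We now ask for which pairs $(M,a)$ all the orbits are prequantizable as soon as $\om$ is.

\begin{definition}
For a smooth bundle $E\to\Si$ with fiber $M$, define $d(E)\ge0$ by $\pi_*H_2(E;\ZZ)=d(E)\,\ZZ[\Si]$. The \emph{index} of $M$ is the integer $\ind(M)\ge0$ such that
\[
\ind(M)\,\ZZ=\bigcap_{E\to\Si}d(E)\,\ZZ ,
\]
where the intersection runs over all such bundles over all closed connected oriented surfaces.
\end{definition}

\begin{theorem}\label{optimal}
Let $M$ be closed and connected, and let $a\in\RR\setminus\{0\}$. Fix any $m$ in the stable range, and give $\CP^m$ the Fubini--Study form with $\Per(\om)=\ZZ$. The following are equivalent.
\begin{itemize}
\item[\emph{(i)}] In every prequantizable symplectic manifold, of any dimension, every coadjoint orbit of weighted isotropic submanifolds of type $M$ and volume $a$ is prequantizable.
\item[\emph{(ii)}] The same holds in $\CP^m$.
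\item[\emph{(iii)}] $a\in\ind(M)\,\ZZ$.
\end{itemize}
Moreover, $\ind(M)\,\Ga_N\subset\Per(\om)$ for every isotropic $N$ of type $M$ in every symplectic manifold.
\end{theorem}

\begin{proof}
Let $e:E\to S$ have period $t$. There is a class $Z\in H_2(E;\ZZ)$ with $\pi_*Z=\ind(M)[\Si]$, and then $\ind(M)\,t=\om(e_*Z)\in\Per(\om)$. This proves the last assertion. Together with Theorem \ref{main}, it shows that (iii) implies (i). Clearly (i) implies (ii).

Assume (ii). Take any bundle $E\to\Si$ and any real $t$ with $t\,d(E)\in\ZZ$, and let $\int_\Si w=t$. The form $\pi^*w$ has integral periods on $E$, so its class comes from $H^2(E;\ZZ)$. Since $\dim E\le2m$, there is a map $e:E\to\CP^m$ with $e^*[\om]=[\pi^*w]$. By Lemma \ref{soft} we may take $e$ to be an isotropic family. Lemma \ref{twist} then gives an isodrastic family of period $t$. Theorem \ref{main}, applied to its fiber over $b_0$, yields $at\in\ZZ$.

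As $t$ was arbitrary subject to $t\,d(E)\in\ZZ$, we get $d(E)\ne0$ and $a\in d(E)\ZZ$. This holds for every $E$, which is (iii).
\end{proof}

\paragraph{Computing the index.}
Part (a) below is the transfer of Becker and Gottlieb \cite{BG} in a simple case.

\begin{proposition}\label{index}
\emph{(a)} $\chi(M)\in\ind(M)\,\ZZ$.

\emph{(b)} If $n\,H_1(M;\ZZ)=0$, then $n\in\ind(M)\,\ZZ$.

\emph{(c)} Every orbit class in $H_1(M;\ZZ)$ is annihilated by $\ind(M)$.
\end{proposition}

\begin{proof}
(a) The zero set of a generic vertical vector field on $E$ is a closed surface $Z$ with normal bundle $T^v|_Z$. Comparing $TZ\oplus T^v$ with $\pi^*T\Si\oplus T^v$ orients $Z$. By the Poincar\'e--Hopf theorem in a generic fiber, $Z\to\Si$ has degree $\chi(M)$.

(b) The class $ns_E$, with $s_E$ as in \eqref{sec}, has zero boundary. So it comes from a class in $H_2(E;\ZZ)$ of degree $n$.

(c) By \eqref{clutch}, the clutching bundle has a class of degree $n$ in $H_2(E;\ZZ)$ only if $n\,\partial s_E=0$.
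\end{proof}

\begin{corollary}\label{euler}
If $\om$ is prequantizable and $a\in\chi(M)\ZZ$, every isotropic orbit of type $M$ and volume $a$ is prequantizable. If $\om$ is exact and $\chi(M)\ne0$, this holds for every real $a\neq0$.
\end{corollary}

\begin{example}
If $H_1(M;\ZZ)=0$, then $\ind(M)=1$, and we recover \cite[Proposition 5.5]{GBV} together with its converse. The index is also $1$ for $(S^1\times S^3)\#\CP^2$, which has $\chi=1$ and $b_1=1$. For an oriented surface of genus $g\ge2$, the index divides $2g-2$. On the other hand $\ind(S^1\times X)=0$ for every $X$, so that no volume works for all orbits of this type.
\end{example}

\begin{example}
Let $M=S^{2r-1}/\ZZ_p$ with $r\ge2$, where $\ZZ_p$ acts by scalars. The orbit class of the induced circle action generates $H_1(M;\ZZ)=\ZZ_p$, so $\ind(M)=p$. In particular, some orbit of isotropic copies of $\mathbb{RP}^3$ of volume $1$ in $\CP^5$ is not prequantizable. The obstructing family is parametrized by a sphere, so it also lifts to the space defined with volume forms. Thus the hypothesis $H^1(M)=0$ in the prequantization theorem of \cite{GBV} has to be understood as $H_1(M;\ZZ)=0$, which is what the proof given there uses. The vanishing of de Rham cohomology is not enough.
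\end{example}

\section{Lagrangian submanifolds}\label{s5}

In this section $k=m$. We first bound $\Ga_N$ by means of the Maslov class and show that the bound is attained by product tori. We then show that Theorem \ref{flex} does not extend to this case.

\paragraph{The Maslov class.}
A Lagrangian subbundle of a Hermitian vector bundle trivializes the square of its determinant line. The Maslov class $\mathfrak m\in H^2(S,N;\ZZ)$ is the first Chern class of $(\det_\CC TS)^{2}$, relative to the trivialization given by $TN$. We call $N$ \emph{monotone} if $[\om]$ is a real multiple of $\mathfrak m$ in $H^2(S,N;\RR)$.

\begin{proposition}\label{maslov}
For Lagrangian $N$ we have $\Ga_N\subset\Ga_N^{\form}\subset\om(\ker\mathfrak m)$, where $\ker\mathfrak m\subset H_2(S,N;\ZZ)$.
\end{proposition}

\begin{proof}
For a formal family that extends $N$, the image of $F_1$ is a Lagrangian subbundle of $e^*TS$ that extends $TN$. Hence $e^*\mathfrak m=0$, and the period is the area of the class $e_*s_E\in\ker\mathfrak m$.
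\end{proof}

Let $T(A_1,\dots,A_m)=\{z\in\CC^m:\pi|z_j|^2=A_j\text{ for all }j\}$ denote a product torus.

\begin{corollary}\label{tori}
\emph{(a)} If $N$ is monotone, then $\Ga_N=0$, and the orbit is prequantizable for every real $a\ne0$.

\emph{(b)} If $N=T(A_1,\dots,A_m)\subset\CC^m$, then $\Ga_N$ is generated by the differences $A_i-A_j$. The orbit is prequantizable if and only if $a(A_i-A_j)\in\ZZ$ for all $i,j$.
\end{corollary}

\begin{proof}
Part (a) is immediate from Proposition \ref{maslov}. In (b), the coordinate disks form a basis of $H_2(\CC^m,N;\ZZ)$, with areas $A_j$ and Maslov index $2$. So $\om(\ker\mathfrak m)$ is generated by the $A_i-A_j$.

Let $SU(2)$ act on the coordinates $z_i,z_j$. Its diagonal circle $C$ preserves $N$, and the action is Hamiltonian. Hence
\[
E=SU(2)\times_CN\to SU(2)/C=S^2,\qquad e([g,x])=gx,
\]
is an isodrastic family. A disk in $SU(2)$ bounded by $C$ covers $S^2$ with degree $\pm1$. Applied to a point $x\in N$, it gives a disk in $\CC^m$ bounded by the $C$-orbit of $x$. By Stokes' theorem its area, which up to sign is the period of the family, is $\pm(A_i-A_j)$.
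\end{proof}

The group in (b) is the one that appears in Chekanov's classification of product tori \cite{Ch}. For $m\ge3$ and generic $A_j$ it is dense in $\RR$, and no volume is prequantizable.

For a loop that encloses area $A$, condition \eqref{BS} is the Onsager--Feynman condition $aA\in\ZZ$. In the plane it is not needed for the existence of a prequantum bundle, by (a). In $\RR^{2m}$ with $m\ge3$ it is necessary, by Corollary \ref{null}.

\paragraph{Failure of the topological formula.}
Let $m\ge2$ and $B(r)=\{z\in\CC^m:\pi|z|^2<r\}$. Let $\TT$ be the quotient of $\CC$ by a square lattice of covolume $A\ge2m+2$. Then $\bar B(m+1)$ embeds in $\TT\times\CC^{m-1}$. For $0<r<m$ put
\[
S_r=(\TT\times\CC^{m-1})\setminus\bar B(r),\qquad N=T(1,\dots,1)\subset S_r .
\]

We use one result from Floer theory. The symplectic blow-up of $\CC^m$ of weight $m-1$ is the total space of the line bundle $\mathcal O(-1)\to\CP^{m-1}$. It is toric, with moment polyhedron $\{x_j\ge0,\ \sum x_j\ge m-1\}$, and the complement of the zero section is $\CC^m\setminus\bar B(m-1)$. Its monotone toric fiber is $T(1,\dots,1)$. By Ritter and Smith \cite{RS} (see \cite[Section 4.4]{Sm} for $m=2$), this torus cannot be displaced from itself by a compactly supported Hamiltonian isotopy.

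\begin{theorem}\label{rigid}
For $N\subset S_r$ we have $\Ga_N^{\form}=A\ZZ$ for all $0<r<m$, whereas
\[
\Ga_N=\begin{cases}A\ZZ&\text{if }0<r<m-1,\\ 0&\text{if }m-1\le r<m.\end{cases}
\]
\end{theorem}

\begin{proof}
The group $H_2(\TT\times\CC^{m-1},N;\ZZ)$ is generated by $[\TT]$, of area $A$ and Maslov index $0$, and by the coordinate disks, of area $1$ and Maslov index $2$. Proposition \ref{maslov} gives $\Ga_N^{\form}\subset A\ZZ$.

Let $r<m-1$. The translates $N+(v,0,\dots,0)$, $v\in\TT$, satisfy $\pi\sum_{j\ge2}|z_j|^2=m-1$, so they lie in $S_r$. They form an isodrastic family, because $N$ lies in a ball, and its period is $A$. Hence $\Ga_N=\Ga_N^{\form}=A\ZZ$.

Now let $r\ge m-1$, and fix $r'<m-1$. There is a radial isotopy of embeddings $S_{r'}\to S_{r'}$, equal to the identity near $N$, that starts at the identity and ends with image in $S_r$. We apply it to the isodrastic families in $S_{r'}$. The homotopies $F_\tau$ can be carried along, since forgetting them is a fibration. This produces formal families in $S_r$ with the same periods, so $\Ga_N^{\form}=A\ZZ$.

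Finally, let $e:E\to S_r$ be an isodrastic family over $\Si$ that extends $N$. The preimage $\tilde S$ of $S_r$ in $\CC^m$ is a covering of $S_r$, and it is contained in $\CC^m\setminus\bar B(m-1)$. A based loop in $\Si$ gives an isodrastic path of tori in $S_r$. This path lifts to an isodrastic path in $\tilde S$, from $T(1,\dots,1)$ to its translate by a lattice vector. If this vector were nonzero, the two tori would be disjoint. By (O1), $T(1,\dots,1)$ would then be displaceable in the blow-up, which is false.

So the lattice vector is always zero. The group $\pi_1(E)$ is generated by $\pi_1(N)$ and by lifts of loops in $\Si$, hence $e$ lifts to an isodrastic family in $\CC^m$ with the same period. That period is $0$ by Corollary \ref{tori}.
\end{proof}

\section{Reduction at nonzero momentum}\label{s6}

For a closed 2-form $\sigma$ on $M$, let $\Gr^{M,\mu}_\sigma(S)$ be the set of all $(N,\nu)$ such that $(N,\nu,\om|_N)$ is diffeomorphic to $(M,\mu,\sigma)$. This is the reduced space of the ideal fluid dual pair at nonzero momentum. In \cite[Section 4]{GBV} its components are identified with coadjoint orbits, under the assumption that it is a smooth manifold. We show that this assumption can fail, already for arbitrarily small $\sigma$.

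\begin{theorem}\label{wild}
Let $k\ge2$, and let $(N_0,\nu_0)\in\Gr^{M,\mu}(S)$ be isotropic. Every neighborhood of $(N_0,\nu_0)$ contains a point $(N,\nu)$, of some type $(M,\mu,\sigma)$, with the following property. There are Hamiltonians $H_n\to0$ in $C^\infty$, with support in a fixed compact set, whose flows $\varphi^\tau_{H_n}$ define loops
\[
\tau\in[0,1]\longmapsto\varphi^\tau_{H_n}(N,\nu)
\]
that are not contractible in the subspace $\Gr^{M,\mu}_\sigma(S)$ of $\Gr^{M,\mu}(S)$.

Consequently, neither $\Gr^{M,\mu}_\sigma(S)$ nor the coadjoint orbit of $(N,\nu)$ has a manifold structure for which the map $H\mapsto\varphi_H^1(N,\nu)$ and the inclusion in $\Gr^{M,\mu}(S)$ are both continuous.
\end{theorem}

\begin{proof}
We may assume that $\nu_0>0$. Choose Darboux coordinates $(x,p,z)\in T^*\RR^k\times\CC^{m-k}$ near a point of $N_0$, in which $N_0=\{p=0,\,z=0\}$ and $\nu_0=|dx|$.

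\emph{The submanifold.} Take disjoint round balls $B_n$, $n\ge1$, in a compact part of the domain of $x$. Let $Y_n$ be the infinitesimal rotation about the center of $B_n$ in the first two coordinates, multiplied by a radial cutoff function that is supported in $B_n$ and equal to $1$ on the concentric ball $\frac12B_n$. This vector field is divergence free. Choose integers $q_n\ge2$ so large that $Z_n=2\pi Y_n/q_n$ tends to $0$ in $C^\infty$. The time one map $\psi_n$ of $Z_n$ rotates $\frac12B_n$ by the angle $2\pi/q_n$.

Choose a closed ball $D_n\subset\frac12B_n$, with center $c_n$ and radius $\rho_n$, whose $q_n$ rotated copies are disjoint. We take $\rho_n$ strictly decreasing. On $D_n$ consider the form $g_n(|x-c_n|^2)\,\dd x_1$, where $g_n'<0$ on $[0,\rho_n^2)$ and $g_n=0$ on $[\rho_n^2,\infty)$. Its differential is nonzero exactly on the interior of $D_n$ minus a diameter. Let $\lambda_n$ be the sum of the $q_n$ rotated copies of this form.

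For $\ep_n>0$ decreasing fast enough, $\lambda=\sum\ep_n\lambda_n$ is smooth and as small as we wish. It is invariant under every $\psi_n$. Let $N$ be obtained from $N_0$ by replacing $\{p=0,\,z=0\}$ with $\{p=\lambda(x),\,z=0\}$, and let $\nu$ be the weight transported from $N_0$. Then $\sigma=\om|_N=-\dd\lambda$.

We call \emph{cells} the components of the open set where $\sigma\ne0$. Each copy of $D_n$ contains one cell if $k\ge3$, and two of equal volume if $k=2$. These are the cells of \emph{type $n$}. Their common volume $v_n$ is strictly decreasing in $n$, and $\psi_n$ permutes them nontrivially.

\emph{The loops.} Put $H_n=\varrho(p,z)\langle p,Z_n(x)\rangle$, where $\varrho$ is a fixed cutoff function equal to $1$ near $\{|p|\le\max|\lambda|,\ z=0\}$. Along $N$, the flow of $H_n$ is the cotangent lift of the flow of $Z_n$. Indeed, this lift preserves $|p|$ over $\frac12B_n$, and $\lambda=0$ on the rest of $B_n$. Since $\psi_n$ preserves $\lambda$ and $|dx|$, we obtain a loop based at $(N,\nu)$.

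\emph{A covering.} Every point of $\Gr^{M,\mu}_\sigma(S)$ has the same finite number of cells of each volume $v_i$, and no other cells. We claim that the cells of type $n$ form a finite covering of $\Gr^{M,\mu}_\sigma(S)$.

Choose $\ep>0$ with $2\ep<v_n$ and $\ep<v_i-v_{i+1}$ for $i\le n$. Fix a point $(N',\nu')$. In each of its cells $C$ of type $i\le n$, choose a compact connected set $K_C$ of volume greater than $v_i-\ep$. A nearby point $(N'',\nu'')$ is a graph over $N'$. So $K_C$ lifts to a compact connected set $K''_C\subset N''$, of volume greater than $v_i-\ep$, on which $\om|_{N''}$ does not vanish. This set lies in a cell $C''$ of type at most $i$.

If $C$ and $C''$ have the same type $l$, then $C''$ contains no other of the lifted sets, because $(v_l-\ep)+(v_n-\ep)>v_l$. By induction on $i$, the map $C\mapsto C''$ is thus a bijection between the cells of type $i$, for each $i\le n$. We may enlarge $K_C$ to contain a neighborhood of any given point of $C$. Hence a point of $C$, followed continuously, stays in $C''$ for nearby $N''$. These local bijections are therefore compatible, which proves the claim.

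The monodromy of this covering along the $n$th loop is the permutation induced by $\psi_n$. So the loop is not contractible.

For the last assertion, suppose that such a manifold structure exists. The functions $\tau H_n$ tend to $0$ uniformly in $\tau\in[0,1]$. For large $n$ the $n$th loop then lies in a contractible chart. It is thus contractible in $\Gr^{M,\mu}_\sigma(S)$, a contradiction.
\end{proof}

\section{Conclusion}

The prequantization of the coadjoint orbit of a weighted isotropic submanifold is governed by the total volume and by the group $\Ga_N$. For submanifolds that are not Lagrangian, we have reduced this group to differential topology. As a consequence, the hypotheses $H^1(M)=0$ and $a\in\ZZ$ of \cite{GBV} are replaced by the single necessary and sufficient condition $a\in\ind(M)\ZZ$.

Two questions remain open. For Lagrangian submanifolds the criterion $a\Ga_N\subset\ZZ$ is still exact, but we have computed $\Ga_N$ only in the cases treated in Sections \ref{s4} and \ref{s5}. Theorem \ref{rigid} shows that a general answer must take symplectic rigidity into account. At nonzero momentum we have shown that the orbits need not be manifolds, but we have not characterized the forms $\sigma$ for which they are.

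\appendix

\section{The integrality criterion on Fr\'echet manifolds}

The following is the classical criterion of Weil and Kostant \cite{Ko}. We recall a proof that applies in infinite dimensions.

\begin{proposition}\label{weil}
A closed 2-form $\Om$ on a connected Fr\'echet manifold $X$ is the curvature of a principal $\RR/\ZZ$-bundle if and only if $\Per(\Om)\subset\ZZ$.
\end{proposition}

\begin{proof}
Necessity follows by pulling the bundle back to closed surfaces.

Conversely, assume that $\Per(\Om)\subset\ZZ$. Then $\partial C\mapsto\int_C\Om$ is a well defined homomorphism from smooth 1-boundaries to $\RR/\ZZ$. Since $\RR/\ZZ$ is divisible, it extends to a homomorphism $\hbar$ on smooth 1-cycles.

Cover $X$ by convex charts $U_i$ with centers $x_i$. Let $\alpha_i$ be the primitive of $\Om$ on $U_i$ given by the Poincar\'e lemma, which vanishes along the rays from $x_i$. For $x\in U_i$, let $c_i(x)$ be the sum of a fixed path from a base point to $x_i$ and the segment from $x_i$ to $x$. For a path $\gamma$ from $x$ to $y$ in $U_i$, Stokes' theorem gives
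\[
\hbar\big(c_i(x)+\gamma-c_i(y)\big)=\int_\gamma\alpha_i \pmod\ZZ .
\]
The cocycle $g_{ij}(x)=\hbar(c_j(x)-c_i(x))$ therefore satisfies $g_{ij}(y)-g_{ij}(x)=\int_\gamma(\alpha_i-\alpha_j)$ for paths in $U_i\cap U_j$. So it is smooth, with $\dd g_{ij}=\alpha_i-\alpha_j$. The $g_{ij}$ and the $\alpha_i$ define the required bundle and connection.
\end{proof}

\end{document}
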